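# Quantum de Sitter Space-Time without Symmetry Reduction and the Dark Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

In 2007 Liu applied the Bohr-Sommerfeld rule to one periodic motion of Euclidean de Sitter space and obtained $3/G\Lambda=2n+1$ [1]. Here the same rule is applied to unreduced Euclidean metric gravity, where $\oint p\,dq$ is computed exactly for all closed motions of a spatial slice. For four-dimensional de Sitter space with a compact internal space $Y$, closed slices quantize the cosmological constant if and only if $Y$ has Euler characteristic zero. The spectrum is then $3/G_4\Lambda_4=2n$, with no horizon variable and no free $\theta$-angle. For de Sitter space itself, closed slices quantize $\Lambda$ exactly when the dimension $D$ is odd, and the area spacing is $8\pi G$ for $D=3,7$ and $4\pi G$ otherwise. The static patch is also solved in every dimension, and Liu's spectrum appears there as one member of a one-parameter family. The quantization rule is assumed, and one-loop corrections to it are not computed.

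---

Take $\hbar=c=1$ and $D\ge3$. In imaginary time the static de Sitter metric is

$$ds^2=(1-r^2/\ell^2)\,d\tau^2+(1-r^2/\ell^2)^{-1}dr^2+r^2d\Omega_{D-2}^2,\qquad \tau\sim\tau+2\pi\ell. \tag{1}$$

This is the sphere $S^D$ of radius $\ell$. More generally, let $(M,g)$ be a closed, connected, oriented Riemannian manifold with $\mathrm{Ric}=\lambda g$, where $\lambda=2\Lambda/(D-2)>0$. Its Euclidean action is $-I$, with

$$I=\frac1{16\pi G}\int_M(R-2\Lambda)\sqrt g=\frac{\lambda\,\mathrm{Vol}(M)}{8\pi G}. \tag{2}$$

For (1) we have $\lambda=(D-1)/\ell^2$ and $I=A/4G$, where $A=\Omega_{D-2}\ell^{D-2}$ is the horizon area.

Let $\Sigma$ be a closed, connected, oriented manifold of dimension $D-1$. A *slice* is an immersion $f:\Sigma\to M$. It has an oriented unit normal $\mathbf n$, an extrinsic curvature $K_{ij}=\langle\nabla_i\mathbf n,\partial_jf\rangle$, and canonical data

$$h=f^*g,\qquad \pi^{ij}=\frac{\sqrt h}{16\pi G}\,(Kh^{ij}-K^{ij}). \tag{3}$$

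The data are smooth, $h$ is positive definite, and the constraints hold. Self-intersections must be admitted, because the constraints are local and do not detect them.

A family $f_t$ with velocity $V=N\mathbf n+\xi$ is the gauge motion generated by the constraints with lapse $N$ and shift $\xi$. The constraints are imposed for every lapse, so $N$ may change sign. Call a smooth closed family, $t\in S^1=\mathbb R/\mathbb Z$, a *cycle*. Its *degree* $k$ is the degree of the map $F(x,t)=f_t(x)$ from $\Sigma\times S^1$ to $M$.

Our one physical assumption is the Bohr-Sommerfeld rule. A slice is *allowed* if

$$\oint p\,dq\equiv\int_0^1dt\int_\Sigma\pi^{ij}\dot h_{ij}\ \in\ 2\pi\mathbb Z \tag{4}$$

for every cycle through it. This says that the phase $\exp(i\int p\,dq)$ is single-valued under gauge motions. No $\theta$-angle can be inserted in (4): the space of pairs $(h,\pi)$ is convex, and a cycle closes in it before any quotient is taken.

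We first evaluate (4). With $\mathcal D$ the connection of $h$, the standard variation formulas and the Codazzi equation read

$$\begin{aligned}
\dot h_{ij}&=2NK_{ij}+\mathcal D_i\xi_j+\mathcal D_j\xi_i,\\
\partial_t(K\sqrt h)&=\sqrt h\,\big[N\big(K^2-K_{ij}K^{ij}-\mathrm{Ric}(\mathbf n,\mathbf n)\big)-\Delta N+\mathcal D_i(K\xi^i)\big],\\
\mathcal D_iK^i{}_j-\mathcal D_jK&=\mathrm{Ric}(\mathbf n,\partial_jf).
\end{aligned} \tag{5}$$

Insert the first line into $\pi^{ij}\dot h_{ij}$, integrate the shift term by parts, and use the other two lines. For any ambient metric this gives

$$8\pi G\int_\Sigma\pi^{ij}\dot h_{ij}=\frac d{dt}\int_\Sigma K\sqrt h+\int_\Sigma\big(\mathrm{Ric}(\mathbf n,V)+\Delta N\big)\sqrt h. \tag{6}$$

On an Einstein manifold this is the smooth Schläfli formula of Rivin and Schlenker [2]. Around a cycle the time derivative and the Laplacian drop out. Also $\int dt\int N\sqrt h=\int F^*\mathrm{vol}=k\,\mathrm{Vol}(M)$. Therefore

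$$\oint p\,dq=k\,I. \tag{7}$$

One may also consider motions that end at $\sigma\circ f_0$, with $\sigma$ an orientation-preserving isometry. For $M=S^D$, Bonnet's uniqueness theorem shows that every motion which returns to its initial data has this form. Since $SO(D+1)$ is connected, the motion can be completed to a cycle by a rigid rotation, during which the data do not change. Such motions therefore give no new values of $\oint p\,dq$. For general $M$ the isometry group is compact, so a finite iterate can be completed in the same way. Hence these motions give zero whenever all cycles do.

It remains to find which degrees occur. A cycle gives an isomorphism of bundles over $\Sigma\times S^1$,

$$\Phi_t=df_t\oplus\mathbf n_t:\ T\Sigma\oplus\mathbb R\ \longrightarrow\ F^*TM. \tag{8}$$

The left side has a nowhere vanishing section, so its Euler class is zero. Thus

$$k\,\chi(M)=0. \tag{9}$$

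If $D=4$, Myers' theorem and Poincaré duality give $b_1=b_3=0$, so $\chi(M)\ge2$. In pure four-dimensional gravity, then, (4) puts no condition on $\Lambda$, whatever $M$ and $\Sigma$ are. Round three-spheres moving from pole to pole do sweep out $S^4$, but they begin and end at degenerate metrics and do not form a cycle.

For the converse of (8) we use the Smale-Hirsch theorem [3]. When $\dim\Sigma<\dim M$, the map $f\mapsto df$ is a weak homotopy equivalence from immersions to fibrewise injective bundle maps $T\Sigma\to TM$. The same holds for maps kept fixed outside a ball in $\Sigma$.

Suppose that a continuous map $F:\Sigma\times S^1\to M$ equals a slice $f$ at $t=0$ and admits some isomorphism $\Phi:T\Sigma\oplus\mathbb R\to F^*TM$. Then $\Phi_t\Phi_0^{-1}df$ is a loop of injective bundle maps based at $df$. By the theorem it is homotopic to the derivative of a loop of immersions, which may be taken smooth. So there is a cycle through $f$ homotopic to $F$.

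Now let

$$M=S^p\times Y,\qquad \Sigma=S^{p-1}\times Y,\qquad p\ge2, \tag{10}$$

with $Y$ closed, connected and oriented, and let $f$ be the equatorial slice. Choose a map $b:S^{p-1}\times S^1\to S^p$ of degree one that equals the equator at $t=0$. It is obtained by modifying the $t$-independent map inside a small ball. Put $F=b\times\mathrm{id}_Y$.

If $\chi(Y)=0$, Hopf's theorem gives a nowhere vanishing vector field on $Y$, so $TY\cong\mathbb R\oplus E$. Since $TS^p\oplus\mathbb R$ is trivial,

$$F^*TM\cong(b^*TS^p\oplus\mathbb R)\oplus E\cong\mathbb R^{p+1}\oplus E\cong\mathbb R^p\oplus TY\cong T\Sigma\oplus\mathbb R. \tag{11}$$

Hence a cycle of degree one exists, and its iterates and their reverses give all nonzero degrees. If instead $p$ is even and $\chi(Y)\ne0$, then $\chi(M)=2\chi(Y)\neq0$, and (9) forces $k=0$.

Before setting $p=4$ we extend (7) to compactifications supported by a flux. Add a closed $q$-form $\mathcal F$, locally $d\mathcal A$, with Lagrangian

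$$L=\frac{R-2\Lambda}{16\pi G}-\frac12|\mathcal F|^2.$$

Einstein's equations become

$$\mathrm{Ric}(U,W)=8\pi G\,\big[\langle\iota_U\mathcal F,\iota_W\mathcal F\rangle+L\,g(U,W)\big]. \tag{12}$$

Along a motion of the slice, $\dot{\mathcal A}=f_t^*\iota_V\mathcal F$. The flux adds $-\int\langle\iota_{\mathbf n}\mathcal F,\dot{\mathcal A}\rangle\sqrt h$ to $p\dot q$. This cancels the first term of (12) in (6), so (7) holds with $I=\int_ML\sqrt g$.

We must also check that the potential returns to its initial value. Let $\mathcal F$ be pulled back from $Y$. The change of $\mathcal A$ around a cycle is the integral of $F^*\mathcal F$ over $S^1$. For a cycle homotopic to $b\times\mathrm{id}_Y$, the class of $F^*\mathcal F$ is pulled back from $\Sigma$, so this change is an exact form. A small gauge transformation removes it, and by the Gauss law it adds nothing to $\oint p\,dq$.

Consider now a solution with such a flux, possibly zero, and with metric $e^{2\varphi(y)}\ell^2d\Omega_4^2+g_Y$. A unit vector $U$ along $S^4$ has $\iota_U\mathcal F=0$. So (12) and the Ricci formula for a warped product give

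$$8\pi G\,L=\mathrm{Ric}(U,U)=3\ell^{-2}e^{-2\varphi}-\tfrac14e^{-4\varphi}\Delta_Ye^{4\varphi}.$$

The last term integrates to zero over $M$. Using $\Omega_4=8\pi^2/3$ we find

$$I=\frac{3\pi}{G_4\Lambda_4},\qquad \Lambda_4=\frac3{\ell^2},\qquad \frac1{G_4}=\frac1G\int_Ye^{2\varphi}\sqrt{g_Y}. \tag{13}$$

Equations (7), (9), (11) and (13) prove our first result.

**Result 1.** *For such a solution on $S^4\times Y$ with $\chi(Y)=0$, the equatorial slice is allowed if and only if*

$$\Lambda_4=\frac{3}{2n\,G_4},\qquad n=1,2,\dots \tag{14}$$

*If $\chi(Y)\ne0$, then $\oint p\,dq=0$ on every cycle and there is no condition.*

Every odd-dimensional $Y$ has $\chi(Y)=0$. Examples are $Y=S^3$ of radius $\ell\sqrt{2/3}$ without flux, and the flux solutions on $S^4\times S^3$ of [4]. The cycle behind (14) cannot be a four-dimensional cycle times $\mathrm{id}_Y$, by (9). It is therefore lost if the theory is dimensionally reduced before it is quantized.

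We turn to $M=S^D$, with an arbitrary slice. Define

$$m_D=\begin{cases}0,&D\text{ even},\\ 1,&D=3,7,\\ 2,&D\text{ odd},\ D\ne3,7.\end{cases} \tag{15}$$

The Hopf invariant of every map $S^{2D+1}\to S^{D+1}$ lies in $m_D\mathbb Z$. For even $D$ this is elementary, and for odd $D$ it is Adams' theorem [5].

Let $X$ be a closed, connected, parallelizable $D$-manifold, and let $e_0$ be the first basis vector of $\mathbb R^{D+1}$. We claim that

$$\deg(\Gamma e_0)\in m_D\mathbb Z\qquad\text{for every map }\ \Gamma:X\to SO(D+1). \tag{16}$$

The argument follows Kervaire's treatment of the Gauss map [6]. Embed $X$ in $\mathbb R^{2D+1}$. The normal bundle is stably trivial and its rank exceeds $\dim X$, so it has a framing. The Pontryagin-Thom map $S^{2D+1}\to S^{D+1}$ of a framing has Hopf invariant equal, up to sign, to the linking number of $X$ with its push-off along the first normal vector.

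Now rotate the framing by $\Gamma$. In the boundary $X\times S^D$ of a tubular neighbourhood, the homology class of the push-off changes by $\deg(\Gamma e_0)$ times the fibre sphere. That sphere links $X$ once. So $\deg(\Gamma e_0)$ is a difference of two Hopf invariants, and (16) follows.

A slice $f:\Sigma\to S^D$ misses a point, so $T\Sigma\oplus\mathbb R\cong f^*TS^D$ is trivial. Hence $X=\Sigma\times S^1$ is parallelizable. For any cycle, the isomorphism (8) carries this trivialization to a frame along $F$. Orthonormalize the frame and adjoin $F/\ell$ as first column. This gives $\Gamma:X\to SO(D+1)$ with $\Gamma e_0=F/\ell$, and (16) yields $k\in m_D\mathbb Z$.

For odd $D$ the value $m_D$ is attained. There is a map $\beta:S^D\to SO(D+1)$ with $\beta(e_0)=1$ and $\deg(\beta e_0)=m_D$. For $D=3,7$, take left multiplication by a unit quaternion or octonion. Otherwise take $\beta(x)=R_xR_{e_0}$, where $R_x$ is the reflection in $x^\perp$. Then $\beta(x)e_0=2x_0x-e_0$. The point $e_0$ has the two regular preimages $\pm e_0$, and they count with the same sign because the antipodal map preserves orientation.

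Choose a small ball $B'\subset\Sigma$. Compose $\beta$ with a degree-one map $B'\times[0,1]\to S^D$ that sends a neighbourhood of the boundary to $e_0$, and call the result $\gamma(x,t)$. Let $\Gamma_0:B'\to SO(D+1)$ be an orthonormal frame adapted to the given slice. Then

$$\Gamma(x,t)=\Gamma_0(x)\,\gamma(x,t) \tag{17}$$

defines a loop of injective bundle maps, equal to $df$ outside $B'$.

To find its degree, contract $\Gamma_0$ to a constant over $B'$. By Stokes' theorem the swept volume does not change, since the maps remain independent of $t$ on $\partial B'$. The degree is therefore $m_D$. The Smale-Hirsch theorem turns this loop into a cycle that moves only $B'$.

**Result 2.** *For every closed slice of $S^D$, of any topology, the values of $\oint p\,dq$ on cycles through it form exactly the group $m_D(A/4G)\,\mathbb Z$. For even $D$ there is no condition on $\Lambda$. For odd $D$ the slice is allowed if and only if*

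$$A=\frac{8\pi G\,n}{m_D},\qquad\text{that is,}\qquad \Lambda=\frac{(D-1)(D-2)}2\left(\frac{m_D\,\Omega_{D-2}}{8\pi G\,n}\right)^{2/(D-2)},\qquad n=1,2,\dots \tag{18}$$

For $D=3$ a cycle of degree one is easy to picture. A small two-sphere grows from one pole of $S^3$, shrinks towards the other, is turned inside out there, and is carried rigidly back. Equation (18) then reads $\ell/4G=n$. This agrees with the level quantization of the Chern-Simons formulation [7], although no degenerate spatial metric has been used.

We can now treat the static patch, which is the setting of [1]. Let $\Sigma$ be a ball $B$, and require every slice to map $\partial B$ onto the horizon $S^{D-2}$ by one fixed diffeomorphism. The normal plane of the horizon is a fixed plane in $\mathbb R^{D+1}$. The inward unit conormal $u$ of the slice makes an angle $\Theta(x)\in\mathbb R/2\pi\mathbb Z$ in this plane, oriented so that $\mathbf n=\partial u/\partial\Theta$.

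A cycle now carries two integers. One is the winding number $w$ of $\Theta$ in $t$, which is the same at all points of the connected horizon. The other is the degree $k$, which is still defined because $\partial B\times S^1$ is mapped into a submanifold of codimension two.

Since $V=0$ on $\partial B$, equation (6) still holds. On the boundary $\partial_uN=\langle\nabla_uV,\mathbf n\rangle=\dot\Theta$, so $\int\Delta N\sqrt h=-\int_{\partial B}\dot\Theta\,dA$. Using $I=A/4G$ we obtain

$$\int dt\int_B\pi^{ij}\dot h_{ij}=(k-w)\,I,\qquad \frac1{8\pi G}\int dt\int_{\partial B}\dot\Theta\,dA=w\,I. \tag{19}$$

Rotation through one period of $\tau$ leaves $h$ fixed and has $w=1$, so it has $k=1$. The cycle built from (17) has $(k,w)=(m_D,0)$.

These two pairs generate all the others. Given any cycle, append $-w$ rotations, so that the winding becomes zero and the degree becomes $k-w$. On $\partial B$ the isomorphism (8) is fixed along $T\partial B$, and the remaining freedom retracts onto the angle $\Theta$. With zero winding, $\Theta_t-\Theta_0$ lifts to a real function on $\partial B\times S^1$, which can be scaled to zero. So on the boundary the frame $\Gamma$ is homotopic to its value at $t=0$, with $\Gamma e_0$ held fixed.

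Attach this homotopy as a collar, and close up with a second copy of $B\times S^1$ carrying the frame at $t=0$. The added pieces sweep out no volume. Applying (16) to $S^{D-1}\times S^1$ gives

$$k-w\in m_D\mathbb Z. \tag{20}$$

If $\Theta$ is treated as a periodic canonical variable conjugate to the area [8, 9], the two terms of (19) add up to $kI$. The phase space then contains a noncontractible circle, which may carry a phase $e^{2\pi i\nu}$. The rule becomes $kI\in2\pi(\mathbb Z+\nu w)$, and it suffices to impose it on the two generators.

**Result 3.** *With the horizon angle included, a slice of the static patch is allowed if and only if*

$$\frac A{4G}\in2\pi(\mathbb Z+\nu)\qquad\text{and}\qquad m_D\,\nu\in\mathbb Z. \tag{21}$$

For $D=4$ this gives $3/G\Lambda=2(n+\nu)$ with $\nu$ arbitrary, and $\nu=1/2$ is Liu's spectrum. That spectrum is thus compatible with all inhomogeneous cycles. However, (19) and (20) show that it comes entirely from the horizon term, and no cycle fixes the value $1/2$. In odd dimensions the inhomogeneous cycles restrict $\nu$ to $0$ or $1/2$ modulo one, and to $0$ when $D=3,7$.

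We return to the four-dimensional spectrum (14). With $m_p=G_4^{-1/2}$, the dark energy density, the dark energy inside the horizon, and the horizon temperature are

$$\rho_n=\frac{\Lambda_4}{8\pi G_4}=\frac{3\,m_p^4}{16\pi n},\qquad E_n=\frac{4\pi}3\ell^3\rho_n=\sqrt{\frac n2}\;m_p,\qquad T_n=\frac1{2\pi\ell}=\frac{m_p}{2\pi\sqrt{2n}}. \tag{22}$$

The lowest level is $E_1=m_p/\sqrt2$, although a semiclassical rule is not reliable there. The observed dark energy corresponds to $n\sim10^{122}$, and nothing here selects that value.

The method also tells us when bubbles of different topology are allowed at the same $\Lambda$. Let $Y$ be an Einstein space with $\chi(Y)=0$, without flux. The Nariai bubble $S^2\times S^2\times Y$ has a cycle of degree one, by (11) with $p=2$. Its volume is $2/3$ of that of $S^4\times Y$. So it is allowed together with the de Sitter level $n$ exactly when $3$ divides $n$.

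For odd $D\ge5$, the Nariai bubble $S^2\times S^{D-2}$ also has a cycle of degree one, and (2) gives

$$\frac{I(S^2\times S^{D-2})}{I(S^D)}=2\left(\frac{D-3}{D-1}\right)^{(D-2)/2}. \tag{23}$$

This is irrational, because $(D-3)(D-1)=(D-2)^2-1$ is not a square. In these dimensions no value of $\Lambda$ allows both the de Sitter slices and the equatorial Nariai slice.

Two limitations remain. First, the results are Euclidean. Lorentzian de Sitter space is noncompact, so its volume form is exact and cycles of closed slices sweep out no volume. Second, we have not computed a Maslov or one-loop correction to (4). A phase independent of $\Lambda$ could displace the levels and alter the restriction on $\nu$, but a cycle of nonzero degree would still leave only a discrete set of levels.

We conclude that the Bohr-Sommerfeld rule can quantize the dark energy in metric gravity with no symmetry reduction, no degenerate metrics and no adjustable angle. For a four-dimensional de Sitter universe with closed slices, it does so precisely when there is an internal space of Euler characteristic zero.

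## Acknowledgement

The question and the use of the Euclidean action in the Bohr-Sommerfeld rule are taken from Liu [1]. Imposing integrality on loops in a gauge orbit follows the work of Schaller and Strobl on two-dimensional models [10]. Identity (6) for Einstein manifolds is due to Rivin and Schlenker [2], and the topological tools are classical [3, 5, 6].

# Addenda

Evenly spaced horizon areas go back to Bekenstein [11]. Barvinsky and Kunstatter obtained both integer and half-integer spectra in two-dimensional dilaton gravity, the former from a periodic horizon angle [9]. Padmanabhan and Patel argued from the boundary term of the action [12]. López-Ortega found $A=16\pi Gn$ for de Sitter space in every dimension from quasinormal frequencies [13]. These arguments rest on a symmetry reduction or on a distinguished horizon.

Topological quantization of $\Lambda$ or $G$ is known in connection formulations. Examples are three-dimensional gravity [7], Chern-Simons gravities in odd dimensions [14], the Kodama state [15, 16] and pre-geometric gravity [17]. Their gauge orbits need not be those of the metric theory, as Matschull showed in three dimensions [18].

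The closest recent result is that of Alexander, Bernardo and Hui [16]. In our notation it is $I/2=\theta \pmod{2\pi}$, so any $\Lambda$ is compatible with some $\theta$. They remark that $\Lambda$ appears unconstrained in the metric formulation. Equation (9) confirms this for rule (4) in pure four-dimensional gravity, while (14) and (18) show when it fails. To our knowledge Results 1 and 2, the classification (20), and the conditions on Nariai bubbles are new. The value $\ell/4G=n$ for $D=3$ was already known in connection variables.

[1] L. Liu, *Quantum de Sitter Space-Time and the Dark Energy*, arXiv:0711.1995

[2] I. Rivin, J.-M. Schlenker, *On the Schläfli differential formula*, math/0001176

[3] S. Smale, *Ann. Math.* 69 (1959) 327; M. W. Hirsch, *Trans. Amer. Math. Soc.* 93 (1959) 242; for the parametric and relative forms, Y. Eliashberg, N. Mishachev, *Introduction to the h-Principle* (AMS, 2002)

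[4] R. Bousso, O. DeWolfe, R. C. Myers, *Found. Phys.* 33 (2003) 297

[5] J. F. Adams, *Ann. Math.* 72 (1960) 20

[6] M. Kervaire, *Math. Ann.* 131 (1956) 219

[7] E. Witten, *Nucl. Phys. B* 311 (1988) 46

[8] S. Carlip, C. Teitelboim, *Class. Quantum Grav.* 12 (1995) 1699

[9] A. Barvinsky, G. Kunstatter, gr-qc/9607030

[10] P. Schaller, T. Strobl, hep-th/9405110

[11] J. D. Bekenstein, *Lett. Nuovo Cimento* 11 (1974) 467

[12] T. Padmanabhan, A. Patel, hep-th/0305165

[13] A. López-Ortega, arXiv:0910.5779

[14] J. Zanelli, hep-th/0502193

[15] L. Smolin, hep-th/0209079

[16] S. Alexander, H. Bernardo, A. Hui, *Phys. Rev. Lett.* 136 (2026) 151501, arXiv:2506.14886

[17] A. Addazi, G. Meluccio, arXiv:2602.16840

[18] H.-J. Matschull, gr-qc/9903040
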